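\documentclass[11pt,oneside]{article}

\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\newcommand{\matR}{\mathbb{R}}
\newcommand{\matZ}{\mathbb{Z}}
\newcommand{\matQ}{\mathbb{Q}}
\newcommand{\matH}{\mathbb{H}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\pf}{\noindent\emph{Proof:} }
\newcommand{\done}{{\hfill\hbox{$\square$}\vspace{6pt}}}

\title{A short proof of rigidity for hyperbolic manifolds\\
with geodesic boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $N$ and $N'$ be connected orientable complete hyperbolic
$n$-manifolds of finite volume with geodesic boundary, where
$n\geqslant 3$. Frigerio proved that every isomorphism
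$\pi_1(N)\to\pi_1(N')$ comes from an isometry, provided that for $n=3$
it respects the annular cusps. We give a short proof which is the same
for all $n$ and allows non-compact boundary. One application of
Lefschetz duality shows that the isomorphism matches the boundary
subgroups, and one application of Mostow-Prasad rigidity then gives the
isometry. Limit sets are not used.

\vspace{4pt}

\noindent MSC (2020): 57K32 (primary), 30F40, 22E40 (secondary).
\end{abstract}

\noindent
Let $\varphi$ be an isomorphism between the fundamental groups of two
finite-volume hyperbolic $n$-manifolds with geodesic boundary,
$n\geqslant 3$. If the boundaries are empty, then $\varphi$ is induced
by an isometry, by the theorem of Mostow and Prasad.
Frigerio~\cite{Fri} reached the same conclusion in general, under a
necessary condition on the cusps when $n=3$. We deduce his theorem from
the boundaryless case using only the standard description of cusps and
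textbook algebraic topology.

The proof in~\cite{Fri} builds a homeomorphism between limit sets from
Floyd's group completions~\cite{Floyd}, and recognizes the boundary
subgroups by extending a connectivity lemma of Otal (see~\cite{KMS}).
It then divides into two cases. For $n\geqslant 4$ it uses rigidity of
the boundary and a theorem of Tukia~\cite{Tukia}. For $n=3$ it uses the
isomorphism theorem of Marden and Maskit~\cite{MM} and rigidity of the
doubles. Later work offers other routes, through quasi-isometric
rigidity~\cite{Fri2} (which excludes non-compact boundary when $n=3$)
or through the quasisymmetric rigidity of Schottky sets~\cite{BKM}. Our
proof needs none of these tools, apart from the Mostow-Prasad theorem
itself. We compute the dimension of one homology group in the covering
associated to a boundary component. This shows that $\varphi$ preserves
the boundary subgroups, so it extends to the lattices obtained by adding
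the reflections in the boundary.

The homological method comes from $3$-manifold topology.
Swarup~\cite{Swarup} used it to reprove Johannson's theorem~\cite{Joh}
for acylindrical manifolds, and Scott and Swarup developed it
in~\cite{SS}. Kapovich and Kleiner~\cite{KK} proved a related uniqueness
theorem for the peripheral structure of Poincar\'e duality pairs of any
dimension. The closest earlier argument is that of Reeves, Scott and
Swarup~\cite[Section~2]{RSS}: the comparison between $k$ and $k+1$ in
our Proposition~\ref{key:prop} appears there in dimension~$3$, for the
pieces of the JSJ decomposition of a Poincar\'e duality pair. Reflecting
in the boundary is also a standard device. What we add is that the count
works in every dimension, with cusp sections in place of the JSJ annuli,
and that a finite-index inclusion, which it gives at once, is already
enough for rigidity. Thus no map has to be deformed into a homeomorphism,
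not even on the boundary.

\section{Preliminaries and statement}\label{first:sec}

In this section we fix notation, state the theorem, and record the two
classical results on which the proof rests. Throughout, $n\geqslant 3$,
and a \emph{hyperbolic $n$-manifold} is connected, orientable, complete
and of finite volume, with possibly empty totally geodesic boundary.
Homology and cohomology have rational coefficients. The facts in the
next two paragraphs are standard, see~\cite{Kojima1,Kojima2}; one
obtains them by looking at the double of the manifold and at its
thick-thin decomposition.

\paragraph{Universal covering and walls}
A hyperbolic $n$-manifold can be written as $N=\tN/\Gamma$. Here
$\Gamma\cong\pi_1(N)$ is a discrete torsion-free subgroup of
$\Iso^+(\matH^n)$, and $\tN\subset\matH^n$ is a closed convex set
bounded by a locally finite family $\calW$ of disjoint hyperplanes,
which we call \emph{walls}. The stabilizer $\Gamma_w$ of a wall $w$ is a
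\emph{peripheral subgroup}. The quotient $w/\Gamma_w$ is a component of
$\partial N$ and has finite volume.

\paragraph{Cusps and compact core}
If $p\in\partial\matH^n$ is fixed by a parabolic element of $\Gamma$,
its stabilizer $\Gamma_p$ is a \emph{cusp subgroup}. It is virtually
Abelian and its non-trivial elements are parabolic, so distinct cusp
subgroups intersect trivially. One can choose, equivariantly, open
horoballs $U_p$ centered at these points and with disjoint closures, so
that:
\begin{itemize}
\item
$\tM=\tN\setminus\bigcup_p U_p$ has compact quotient $M=\tM/\Gamma$;
\item
$E_p=\tN\cap\partial U_p$ is either the whole horosphere or a
\emph{slab} $\matR^{n-2}\times[0,a]$, whose two faces lie on two
distinct walls asymptotic to $p$;
\item
$\Gamma_p$ acts cocompactly on $E_p$ by Euclidean isometries.
\end{itemize}
For $w\in\calW$ set $w^*=w\cap\tM$. Flowing along the geodesics issuing
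from the points $p$ deformation retracts $\tN$ onto $\tM$ and $w$ onto
$w^*$. Hence $\tM$, the sets $w^*$ and the sets $E_p$ are all
contractible.

If $H<\Gamma$ and $X=\tM/H$, we denote by $\partial_g X$ the image of
$\bigcup_w w^*$ in $X$ and by $\partial_h X$ the image of
$\bigcup_p E_p$. These are the geodesic and the horospherical part of
$\partial X$. They are orientable $(n-1)$-manifolds which meet along
their common boundary. The components of $\partial_h M$ correspond
bijectively to the conjugacy classes of cusp subgroups.

If $n=3$ and $E_p$ is a slab, then $E_p/\Gamma_p$ is an annulus, and the
elements of $\Gamma_p$ are called \emph{annular cusp loops}.

\paragraph{Main result}
We will prove the following theorem, which is the main result
of~\cite{Fri}. As usual, the homomorphism induced by a map is defined up
to conjugacy.

\begin{teo}[Frigerio]\label{main:teo}
Let $\varphi:\pi_1(N)\to\pi_1(N')$ be an isomorphism between the
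fundamental groups of two hyperbolic $n$-manifolds. When $n=3$, assume
that $\varphi$ and $\varphi^{-1}$ take annular cusp loops to annular
cusp loops. Then $\varphi$ is induced by an isometry $N\to N'$.
\end{teo}

In particular, no assumption on $\varphi$ is needed if $\partial N$ and
$\partial N'$ are compact.

\paragraph{Two classical tools}
The first tool is Lefschetz duality with compact supports. The form
below is the usual one~\cite[Section~3.3]{Hatcher} for the manifold with
boundary $X\setminus C$.

\begin{teo}\label{duality:teo}
Let $X$ be an orientable $n$-manifold, possibly non-compact, and let
$\partial X$ be the union of two $(n-1)$-dimensional submanifolds $B$
and $C$, closed as subsets, with $B\cap C=\partial B=\partial C$. Then
$H_{n-1}(X,B)\cong H^1_c(X,C)$.
\end{teo}

The second is Mostow-Prasad rigidity~\cite{Mostow,Prasad}. A
\emph{lattice} is a discrete subgroup of finite covolume; it may contain
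reflections.

\begin{teo}\label{mostow:teo}
If $n\geqslant 3$, every isomorphism between two lattices in
$\Iso(\matH^n)$ is the conjugation by an isometry of $\matH^n$.
\end{teo}

\section{Three preliminary lemmas}

For the rest of the paper $N$, $N'$ and $\varphi:\Gamma\to\Gamma'$ are
as in Theorem~\ref{main:teo}, and objects associated to $N'$ carry a
prime. The hypotheses are symmetric, so whatever we prove for $\varphi$
also holds for $\varphi^{-1}$.

\begin{lemma}\label{walls:lem}
Let $v$ and $w$ be distinct walls. Then either $\Gamma_v\cap\Gamma_w$ is
trivial, or $v$ and $w$ contain the two faces of a slab $E_p$ and
$\Gamma_v\cap\Gamma_w=\Gamma_p\cap\Gamma_w$. In both cases
$\Gamma_v\cap\Gamma_w$ has infinite index in $\Gamma_w$.
\end{lemma}
\pf
Suppose that $K=\Gamma_v\cap\Gamma_w$ is non-trivial. Then $v$ and $w$
have no common perpendicular, since $K$ would fix its endpoints. So they
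have exactly one common point at infinity $p$, which is fixed by $K$.
Put $p=\infty$ in the half-space model. The elements of $K$ are
Euclidean similarities preserving two parallel hyperplanes, so they are
Euclidean isometries, and the non-trivial ones are parabolic. Thus $E_p$
is defined, and it is the slab between $v$ and $w$. An element
preserving $E_p$ and $w$ also preserves $v$, whence
$K=\Gamma_p\cap\Gamma_w$. Finally, a finite-index subgroup of $\Gamma_w$
has finite covolume in $w$, so it is non-trivial and fixes no point at
infinity of $w$.
\done

\begin{lemma}\label{cusps:lem}
The isomorphism $\varphi$ is induced by a homotopy equivalence of pairs
$f:(M,\partial_h M)\to(M',\partial_h M')$.
\end{lemma}
\pf
Let $\Gamma_p$ be a cusp subgroup. The group $\varphi(\Gamma_p)$ is
discrete, torsion-free and virtually Abelian, so it either lies in a
cusp subgroup or is generated by a loxodromic
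element~\cite[Section~5.5]{Rat}. In the second case
$\Gamma_p\cong\matZ$ acts cocompactly on $E_p$, so $n=3$ and $E_p$ is a
slab. Then $\varphi$ takes an annular cusp loop to a loxodromic element,
against the hypothesis. So $\varphi$, and likewise $\varphi^{-1}$, takes
each cusp subgroup into a cusp subgroup. As distinct cusp subgroups
intersect trivially, $\varphi$ maps the cusp subgroups of $\Gamma$
bijectively onto those of $\Gamma'$. This gives a bijection
$T\mapsto T'$ between the components of $\partial_h M$ and those of
$\partial_h M'$.

These components are aspherical and $\pi_1$-injective, and $M,M'$ are
aspherical. Hence $\varphi$ is induced by a homotopy equivalence
$f:M\to M'$, and each $f|_T$ is homotopic in $M'$ to a homotopy
equivalence $T\to T'$. By homotopy extension we may assume that $f$
restricts to a homotopy equivalence $\partial_h M\to\partial_h M'$. A
map of CW pairs which is a homotopy equivalence on both terms is a
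homotopy equivalence of pairs~\cite[Chapter~6, Section~5]{May}.
\done

\begin{lemma}\label{cover:lem}
Let $H<\Gamma$, $X=\tM/H$ and $X'=\tM'/\varphi(H)$. Then there is a
proper homotopy equivalence of pairs
$\widehat f:(X,\partial_h X)\to(X',\partial_h X')$, and
\[
H_{n-1}(X,\partial_g X)\cong H_{n-1}(X',\partial_g X').
\]
\end{lemma}
\pf
Lift $f$, a homotopy inverse and the two homotopies to the corresponding
coverings $X$ and $X'$. The lifts are proper, because they are bijective
on fibres and cover maps between compact spaces. Hence
$H^1_c(X,\partial_h X)\cong H^1_c(X',\partial_h X')$, and
Theorem~\ref{duality:teo} applies to both sides.
\done

\section{The peripheral subgroups}

The next proposition is the main step.

\begin{prop}\label{key:prop}
For every $w\in\calW$ there exists $w'\in\calW'$ such that
$\varphi(\Gamma_w)$ contains a finite-index subgroup of $\Gamma'_{w'}$.
\end{prop}
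\pf
Take $H=\Gamma_w$ in Lemma~\ref{cover:lem}, and set $B=\partial_g X$,
$B'=\partial_g X'$. Every component of $B'$ has the form
$(w')^*/(\varphi(H)\cap\Gamma'_{w'})$ for some $w'\in\calW'$, and if it
is compact then $\varphi(H)\cap\Gamma'_{w'}$ has finite index in
$\Gamma'_{w'}$. So it is enough to show that $B'$ has a compact
component.

The manifold $S=w^*/H$ is a compact component of $B$, and the inclusion
$S\subset X$ is a homotopy equivalence. Let $F_1,\ldots,F_k$ be the
components of $\partial S$, where $k\geqslant 0$. They correspond to the
$H$-orbits of the slabs $E_p$ which meet $w$. Such a slab has exactly
one face on $w$, so $H\cap\Gamma_p$ preserves both of its faces.
Therefore the $F_j$ lie in distinct components $T_j$ of $\partial_h X$,
and $T_j\cong F_j\times[0,1]$ with $F_j=F_j\times\{0\}$.

We first show that
\begin{equation}\label{upper:eq}
\dim H_{n-1}(X,B)\leqslant k.
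\end{equation}
Since $H_*(X,S)=0$, the exact sequence of the triple $(X,B,S)$ gives
\[
H_{n-1}(X,B)\cong H_{n-2}(B,S)=H_{n-2}(B\setminus S).
\]
A component of $B\setminus S$ has the form $v^*/(H\cap\Gamma_v)$ with
$v\neq w$. If $H\cap\Gamma_v$ is trivial, this component is contractible
and contributes nothing, as $n-2>0$. Otherwise, by
Lemma~\ref{walls:lem}, it contains one of the $k$ closed connected
$(n-2)$-manifolds $F_j\times\{1\}=(v\cap E_p)/(H\cap\Gamma_v)$ and is
homotopy equivalent to it. There are at most $k$ such components, and
each contributes one dimension. This proves~(\ref{upper:eq}).

Now suppose that $B'$ has no compact component. We show that
\begin{equation}\label{lower:eq}
\dim H_{n-1}(X',B')\geqslant k+1,
\end{equation}
which together with~(\ref{upper:eq}) contradicts Lemma~\ref{cover:lem}.
Our assumption gives $H_{n-1}(B')=H_{n-1}(B',\partial B')=0$. So the map
$H_{n-2}(\partial B')\to H_{n-2}(B')$ is injective, and we have an exact
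sequence
\[
0\longrightarrow H_{n-1}(X')\longrightarrow H_{n-1}(X',B')
\longrightarrow H_{n-2}(B')\stackrel{i}{\longrightarrow}H_{n-2}(X').
\]
If $k=0$, then $H_{n-1}(X')\cong H_{n-1}(S)=\matQ$,
and~(\ref{lower:eq}) follows.

Let $k\geqslant 1$. The map $\widehat f$ takes $T_1,\ldots,T_k$ by proper
homotopy equivalences to distinct components $T'_1,\ldots,T'_k$ of
$\partial_h X'$. Each $T'_j$ is thus a compact orientable
$(n-1)$-manifold homotopy equivalent to $F_j$. As $H_{n-1}(T'_j)=0$, it
is not closed. So it is the quotient of a slab, hence an interval bundle
over a closed $(n-2)$-manifold. The base is homotopy equivalent to
$F_j$, so it is orientable too, and the bundle is trivial. Therefore
$T'_j$ has two boundary components, each of which represents
$\pm\widehat f_*[F_j]$ in $H_{n-2}(X')$.

We have found $2k$ distinct closed orientable components of
$\partial B'$. By the injectivity noted above, their classes span a
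$2k$-dimensional subspace $V$ of $H_{n-2}(B')$. The space $i(V)$ is
spanned by the $k$ classes $\widehat f_*[F_j]$, whose sum is zero when
the $F_j$ are oriented as the boundary of $S$. Hence
$\dim\ker i\geqslant 2k-(k-1)=k+1$, and the exact sequence
gives~(\ref{lower:eq}).
\done

\begin{cor}\label{bij:cor}
There is a bijection $\beta:\calW\to\calW'$ such that
$\beta(\gamma w)=\varphi(\gamma)\beta(w)$ for all $\gamma\in\Gamma$ and
$w\in\calW$.
\end{cor}
\pf
For each $w$ let $\beta(w)$ be any wall as in
Proposition~\ref{key:prop}, and define $\beta':\calW'\to\calW$ in the
same way from $\varphi^{-1}$. Then $\Gamma_w$ contains a finite-index
subgroup of $\Gamma_{\beta'(\beta(w))}$, so $\beta'(\beta(w))=w$ by
Lemma~\ref{walls:lem}. By symmetry $\beta\circ\beta'$ is also the
identity. Thus every choice of $\beta$ is inverse to one fixed $\beta'$,
so the wall $w'$ in Proposition~\ref{key:prop} is unique. Since
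$\varphi(\gamma)\beta(w)$ satisfies the conclusion of that proposition
for $\gamma w$, it equals $\beta(\gamma w)$.
\done

\section{Conclusion of the proof}

We can now prove Theorem~\ref{main:teo}. Let $r_w$ be the reflection in
the wall $w$, and let $R$ be the group generated by all the $r_w$. The
universal covering of the double of $N$ is $\matH^n$. It is tiled by
copies of $\tN$ arranged like the vertices of a tree, and adjacent tiles
are mirror images. So $R$ is the free product of the groups
$\langle r_w\rangle\cong\matZ/2$, and it permutes the tiles simply
transitively. (If there are no walls, $R$ is trivial and
$\tN=\matH^n$.) The group $\Gamma$ preserves the tile $\tN$, and
$\gamma r_w\gamma^{-1}=r_{\gamma w}$. Therefore $R$ and $\Gamma$
generate a discrete group $G=R\rtimes\Gamma$ with $\matH^n/G=N$. In
particular $G$ is a lattice, and so is $G'=R'\rtimes\Gamma'$.

By Corollary~\ref{bij:cor}, the assignments $r_w\mapsto r_{\beta(w)}$
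and $\gamma\mapsto\varphi(\gamma)$ define an isomorphism $G\to G'$.
Theorem~\ref{mostow:teo} gives an isometry $\psi$ of $\matH^n$ such that
\[
\psi r_w\psi^{-1}=r_{\beta(w)},\qquad
\psi\gamma\psi^{-1}=\varphi(\gamma)
\qquad\mbox{for all }w\in\calW,\ \gamma\in\Gamma.
\]
By the first equality, $\psi$ maps $\calW$ onto $\calW'$. There cannot
be exactly one wall, since a quotient of a half-space has infinite
volume. So the walls determine $\tN$: it lies on the side of each wall
which contains the other walls. Hence $\psi(\tN)=\tN'$, and by the
second equality $\psi$ descends to an isometry $N\to N'$ which induces
$\varphi$.
\done

\paragraph{The condition on the cusps}
The assumption on annular cusp loops was used only in
Lemma~\ref{cusps:lem}. It is necessary, because an isometry takes annular
cusps to annular cusps. It is not automatic: \cite[Section~4]{Fri}
contains examples of hyperbolic $3$-manifolds with non-compact geodesic
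boundary which have isomorphic fundamental groups and are not
homeomorphic.

\end{document}
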